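\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.25em,itemsep=2pt}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gm}{\mathbf G_m}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\OS}{\mathcal O_{K,S}}
\newcommand{\Ner}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{\mathfrak d_{\Ner}}
\newcommand{\pp}{\mathfrak p}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}

\title[Homogeneity of Ribet sections]
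{Homogeneity of Ribet sections and returns of geometric divisibility sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conjecture of Silverman predicts that a Zariski-dense point $P$ on a
semiabelian variety of dimension at least two has the same denominator as
infinitely many of its multiples. Nguyen-Dang proved this for suitable torsion
translates of Ribet points, by finding an explicit integer that divides almost
every reduction order of $P$. We give a simpler proof of the full theorem. The
Ribet section satisfies a homogeneity identity, because an abelian variety has
no nonconstant map to $\Gm$, and the divisibility follows by evaluating this
identity modulo a prime. The proof uses no Weil pairing, no formal groups and no
structure theory of N\'eron models. The same identity also improves the divisor
and recovers Nguyen-Dang's semiabelian surface over $\Q$.
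\end{abstract}

\maketitle

\section{Introduction}

\subsection{Geometric divisibility sequences and Silverman's conjecture}

Let $G$ be a semiabelian variety over a number field $K$, and let $\Ner/\OK$ be
its N\'eron lft-model. A point $P\in G(K)=\Ner(\OK)$ meets the zero section
along a closed subscheme of $\Spec\OK$, whose ideal $\dd(P)$ is the
\emph{denominator ideal} of $P$. The ideals $\dd(nP)$ form the \emph{geometric
divisibility sequence} of $P$. For a finite place $v$ with residue field $k_v$,
we write $d_v(P)$ for the order of $P$ in $\Ner(k_v)$. In this setting,
\cite[Conjecture~10]{Silverman} reads as follows.

\begin{conjecture}[Silverman]
If $K=\Q$, $\dim G\ge2$ and $\Z P$ is Zariski dense in $G$, then
$\dd(nP)=\dd(P)$ for infinitely many $n\ge1$.
\end{conjecture}

The case $G=\Gm^2$ contains the conjecture of Ailon--Rudnick \cite{AR} on
$\gcd(a^n-1,b^n-1)$. Barroero--Capuano--Turchet \cite{BCT} treated abelian and
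split semiabelian schemes over function fields. Levin \cite{Levin} recently
obtained, for abelian surfaces, the related upper bound on the size of the
terms. The first geometrically nonsplit cases of the conjecture are due to
Nguyen-Dang \cite{ND}, and they are the subject of this note.

\subsection{Ribet points}

Let $A$ be an abelian variety. Each point $x$ of $A^\vee$ represents an
extension
\[
 1\longrightarrow\Gm\xrightarrow{\ \iota\ }G_x\xrightarrow{\ \pi\ }A
 \longrightarrow0 .
\]
Take a homomorphism $\beta:A^\vee\to A$ with dual $\widehat\beta$, and set
$\delta=\beta-\widehat\beta$. There is exactly one way to choose, algebraically
in $x$, a point $r(x)\in G_x$ with
\begin{equation}\label{eq:ribet}
 \pi(r(x))=\delta x,\qquad r(0)=0 .
\end{equation}
This is the \emph{normalized Ribet section}, and $R_\beta(q)=r(q)$ is the
\emph{Ribet point} of $G_q$. The construction goes back to Jacquinot--Ribet
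\cite{JR} and Breen \cite{Breen}. Bertrand \cite{Bertrand} showed that Ribet
sections take torsion values at torsion points, and Edixhoven's appendix to that
paper gives a quadratic bound for the order. Bertrand--Edixhoven
\cite[Proposition~3.3]{BE} identified $m\,r(x)$, for $x\in A^\vee[m]$, with a
value of the Weil pairing.

\subsection*{Main results}

Suppose that $\delta$ is an isogeny, with kernel of exponent $e_\delta$. For a
root of unity $t$ of order $\prod_\ell\ell^{a_\ell}$, put
\[
 N_{\delta,t}=\prod_\ell
 \ell^{\max\{0,\lceil(a_\ell-2v_\ell(e_\delta))/2\rceil\}} .
\]
Comparing valuations, we see that for $n\ge1$
\begin{equation}\label{eq:N}
 N_{\delta,t}\mid n
 \quad\Longleftrightarrow\quad
 \ord(t)\mid(e_\delta n)^2 .
\end{equation}
Our aim is a new proof of \cite[Theorems~1.4 and~3.10]{ND}.

\begin{theorem}[Nguyen-Dang]\label{thm:main}
Let $A$ be an abelian variety of positive dimension over a number field $K$.
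Let $q\in A^\vee(K)$ and a $K$-homomorphism $\beta:A^\vee\to A$ be such that
$\delta=\beta-\widehat\beta$ is an isogeny and $\Z(\delta q)$ is Zariski dense
in $A$. For a root of unity $t\in K^\times$, put
\[
 P=R_\beta(q)+\iota(t)\in G_q(K),
\]
and write $\Ner$ for the N\'eron lft-model of $G_q$. Then $G_q$ does not split
over $\overline K$, and $\Z P$ is Zariski dense in $G_q$.

If moreover $N=N_{\delta,t}>1$, then for some finite set $S$ of finite places:
\begin{enumerate}
\item $N\mid d_v(P)$ for every $v\notin S$;
\item $\dd(nP)\OS=\OS$ whenever $N\nmid n$;
\item there is a squarefree multiple $Q$ of $\rad(N)$ such that
      $\dd(nP)=\dd(P)$ for every $n$ prime to $Q$.
\end{enumerate}
\end{theorem}

By (iii), the indices with $\dd(nP)=\dd(P)$ have lower density at least
$\varphi(Q)/Q$. They include every $n\equiv1\pmod Q$ and every power of a prime
not dividing $Q$. No such index $n>1$ equals any $d_v(P)$, since $v$ would then
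divide $\dd(nP)$ but not $\dd(P)$. These are the remaining assertions of
\cite[Theorem~3.10]{ND}.

The only earlier proof known to us is that of \cite{ND}. It obtains (i) by
bounding the order of the reduced Ribet point with the Weil-pairing formula, and
then passing to the order of $P$ through a prime-by-prime amplification lemma.
For (iii), it identifies a semiabelian model with the identity component of
$\Ner$ and distinguishes three kinds of exceptional places, one of which
requires the formal group.

We work instead with the pushout $\phi_m:G_x\to G_{mx}$ along $z\mapsto z^m$.
The two properties \eqref{eq:ribet} alone force
\[
 \phi_m(mP)=r(mq)+\iota(t^{m^2}).
\]
Hence, if $m$ kills both $P$ and $q$ modulo $v$, then $t^{m^2}=1$ modulo $v$.
With $m=e_\delta d_v(P)$, this is (i). The map $\phi_m$ also gives the density
of $\Z P$. For (iii), all exceptional places are handled by one observation:
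$P$ is nonzero modulo any ideal strictly smaller than $\dd(P)$.

The idea of translating a Ribet point by a root of unity, and the plan of
deducing (iii) from (i), are Nguyen-Dang's. We claim no novelty for the
homogeneity of $r$ in itself. It reflects the quadratic nature of the
trivializations studied by Breen \cite{Breen}, its proof is the rigidity
argument that gives the uniqueness of $r$ in \cite[Proposition~3.1]{BE}, and the
case $m=-1$ is essentially \cite[Lemma~4.2]{ND}, where it serves only for Galois
descent. Our point is that the identity for general $m$ replaces both the
pairing formula and the amplification lemma.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:den} shows that (i) implies (ii) and (iii).
Section~\ref{sec:ribet} proves the homogeneity identity and completes the proof
of Theorem~\ref{thm:main}. Section~\ref{sec:example}, which is not needed for
that proof, applies the identity to the surface over $\Q$ found in \cite{ND}.

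\section{Denominator ideals and a return criterion}\label{sec:den}

We use only the existence and the definition of the N\'eron lft-model $\Ner$ of
a semiabelian variety $G/K$ \cite[Chapter~10]{BLR}. It is a smooth separated
group scheme over $\OK$ with generic fiber $G$, and for every smooth
$\OK$-scheme $Y$, each morphism $Y_K\to G$ extends uniquely to $Y\to\Ner$.

For $X\in G(K)$ and a nonzero ideal $\mathfrak a\subseteq\OK$, the definition of
$\dd(X)$ says that
\begin{equation}\label{eq:den}
 \mathfrak a\mid\dd(X)
 \quad\Longleftrightarrow\quad
 X=0\ \text{ in the group }\Ner(\OK/\mathfrak a).
\end{equation}
Also, $\dd(X)\ne0$ if $X\ne0$. We write $\pp_v$ for the prime ideal of $v$.

Almost all reduction orders can be computed in any finite-type model. In
particular, our $d_v(P)$ agrees with that of \cite{ND} for almost all $v$.

\begin{lemma}\label{lem:model}
Let $S$ be a finite set of finite places, let $\mathcal G/\OS$ be a smooth group
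scheme of finite type with generic fiber $G$, and let $P\in\mathcal G(\OS)$. For
all but finitely many $v$, the order of $P$ in the finite group
$\mathcal G(k_v)$ is $d_v(P)$.
\end{lemma}

\begin{proof}
The identity of $G$ extends to a homomorphism $\mathcal G\to\Ner_{\OS}$ taking
$P$ to $P$. Its kernel is of finite type and has trivial generic fiber, so it is
trivial away from finitely many places.
\end{proof}

The return criterion is the classical argument with ranks of apparition, applied
to the moduli $\pp_v\dd(P)$.

\begin{proposition}\label{prop:return}
Let $P\in G(K)$ have infinite order, let $N>1$, and let $S$ be a finite set of
finite places outside which $d_v(P)$ is finite and divisible by $N$. Then
assertions \textup{(ii)} and \textup{(iii)} of Theorem~\ref{thm:main} hold for
$P$.
\end{proposition}

\begin{proof}
If $v\notin S$ and $\pp_v\mid\dd(nP)$, then $N\mid d_v(P)\mid n$ by
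\eqref{eq:den}. This is (ii).

For $v\in S$, the point $P$ is nonzero in $\Ner(\OK/\pp_v\dd(P))$ by
\eqref{eq:den}. The integers that kill it there form a proper ideal of $\Z$,
possibly zero, so they are all divisible by some prime $\ell_v$. Put
\[
 Q=\rad\Bigl(N\prod_{v\in S}\ell_v\Bigr),
\]
and let $n$ be prime to $Q$. Since $P$ vanishes modulo $\dd(P)$, so does $nP$.
Thus $\dd(nP)=\mathfrak b\,\dd(P)$ with $\mathfrak b$ integral. If
$\pp_v\mid\mathfrak b$, then $N\mid n$ when $v\notin S$, and $\ell_v\mid n$ when
$v\in S$. Both are impossible, so $\mathfrak b=\OK$.
\end{proof}

\section{Normalized Ribet sections and the main theorem}\label{sec:ribet}

\subsection{Pushouts and homogeneity}\label{sec:hom}

We first recall how $G_x$ and $r$ are defined, for an abelian scheme $A$ over a
field or over a ring $\OS$. The Poincar\'e $\Gm$-torsor $\cP$ on
$A\times A^\vee$, viewed over $A^\vee$, is the universal extension of $A$ by
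$\Gm$. Precisely, let $T$ be a scheme over the base, and let $G_x$ be the
pullback of $\cP$ along $x\in A^\vee(T)$. The Barsotti--Weil formula states that
$x\mapsto G_x$ is an isomorphism of groups
\[
 A^\vee(T)\xrightarrow{\ \sim\ }\Ext^1_T(A_T,\Gm);
\]
see \cite[\S18]{Oort} and \cite[\S3]{BE}. In this $\Ext$ group, multiplication
by $m\in\Z$ is pushout along $z\mapsto z^m$. So there are homomorphisms
\begin{equation}\label{eq:phi}
 \phi_m:G_x\longrightarrow G_{mx},\qquad
 \pi\circ\phi_m=\pi,\qquad \phi_m(\iota(z))=\iota(z^m).
\end{equation}
We define $\phi_m$ for the universal point $x=\mathrm{id}_{A^\vee}$, and for all
other $x$ by pullback.

Duality gives $\cP(\beta x,y)\simeq\cP(\widehat\beta y,x)$. Taking $y=x$ and
using additivity in the first variable, we see that $\cP$ is trivial along
$x\mapsto(\delta x,x)$. The section $r$ is the trivialization with $r(0)=0$
\cite[Proposition~3.1]{BE}. It is unique, because every morphism $A^\vee\to\Gm$
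factors through the base, and therefore it commutes with base change.

The same constancy of maps to $\Gm$ gives the identity on which the proof rests.

\begin{lemma}[Homogeneity]\label{lem:hom}
Let $A$ be an abelian variety over any field $k$, and let $r$ satisfy
\eqref{eq:ribet}. For $m\in\Z$, $x\in A^\vee(k)$ and $z\in k^\times$,
\[
 \phi_m\bigl(m\,(r(x)+\iota(z))\bigr)=r(mx)+\iota(z^{m^2})
 \qquad\text{in }G_{mx}(k).
\]
\end{lemma}

\begin{proof}
Let $x$ first be the universal point. Both $\phi_m(m\,r(x))$ and $r(mx)$ lie in
$G_{mx}$ above $m\delta x$, so they differ by a morphism $A^\vee\to\Gm$. This
morphism is constant, and it equals $1$ at the origin because $r(0)=0$. Hence
$\phi_m(m\,r(x))=r(mx)$ for all $x$. Finally,
$\phi_m(m\,\iota(z))=\iota(z^{m^2})$ by \eqref{eq:phi}.
\end{proof}

\subsection{Proof of the main theorem}

We apply $\phi_m$ once over $\overline K$ and once over the residue fields.

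\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Nonsplitting and density} (compare \cite[\S2]{BE} and
\cite[Lemma~3.7]{ND}). Work over $\overline K$. Since $\Z(\delta q)$ is dense and
$\dim A>0$, the point $q$ has infinite order. Thus $G_{mq}$ is nonsplit for
every $m\ge1$. The Zariski closure $H$ of $\Z P$ is an algebraic subgroup of
$G_q$, and $\pi(H)=A$ because $\pi(P)=\delta q$. If $H\ne G_q$, then $H$ does
not contain $\Gm$, so $H\cap\Gm=\mu_m$ for some $m\ge1$. By \eqref{eq:phi}, the
subgroup $\phi_m(H)$ of $G_{mq}$ maps onto $A$ with kernel $\phi_m(\mu_m)=0$. It
therefore splits $G_{mq}$, a contradiction. Hence $H=G_q$, and in particular $P$
has infinite order.

\emph{Reduction orders.} Since $e_\delta$ kills $\ker\delta$, there is a
homomorphism $\gamma:A\to A^\vee$ with $\gamma\delta=[e_\delta]$. Let $S$
consist of the places of bad reduction of $A$ and those dividing $\ord(t)$. Over
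$\OS$, the variety $A$ extends to an abelian scheme, and $q$, $\beta$, $\gamma$
and $t$ extend as well. By \S\ref{sec:hom}, so do $G_q$, $r$ and $P$. Enlarge $S$
by the finitely many exceptions in Lemma~\ref{lem:model}.

Let $v\notin S$, and denote reduction modulo $v$ by a bar. Put $n=d_v(P)$ and
$m=e_\delta n$. Then
\[
 m\overline P=0,\qquad
 m\overline q=\gamma(n\,\delta\overline q)=\gamma\pi(n\overline P)=0 .
\]
Lemma~\ref{lem:hom} over $k_v$ now gives
\[
 0=\phi_m(m\overline P)
  =r(m\overline q)+\iota(\overline t^{\,m^2})
  =\iota(\overline t^{\,m^2}).
\]
As $v\nmid\ord(t)$, the element $\overline t$ has the same order as $t$. So
$\ord(t)\mid(e_\delta n)^2$, which by \eqref{eq:N} is (i).
Proposition~\ref{prop:return} gives (ii) and (iii).
\end{proof}

\begin{remark}[A larger divisor]
Keep $S$, $v$ and $n$ as above, without assuming $N_{\delta,t}>1$, and write
$e=e_\delta$. For every multiple $m$ of $n$, Lemma~\ref{lem:hom} gives
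$r(m\overline q)=\iota(\overline t^{\,-m^2})$. The choices $m=n$ and $m=(e+1)n$
give the same point $m\overline q$, so $\ord(t)$ divides $(e^2+2e)n^2$. It also
divides $e^2n^2$. Therefore
\[
 \ord(t)\mid\gcd(2,e)\,e\,d_v(P)^2\qquad(v\notin S).
\]
For example, if $e=3$ and $\ord(t)=9$, then $N_{\delta,t}=1$. Nevertheless
$3\mid d_v(P)$ for all $v\notin S$, and Proposition~\ref{prop:return} applies
with $N=3$.
\end{remark}

\section{An explicit example over \texorpdfstring{$\Q$}{Q}}\label{sec:example}

Lemma~\ref{lem:hom} also handles the surface of \cite[Theorem~1.5]{ND}; we
follow the construction given there. One further input is needed, a special case
of Perucca's theorem \cite[Main Theorem~1]{Perucca}: given a point of infinite
order on an elliptic curve over a number field and an integer $M\ge1$, there are
infinitely many places at which the reduction of the point has order prime to
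$M$.

\begin{theorem}[Nguyen-Dang]
Let $L=\Q(\sqrt{-3})$ and $E:y^2=x^3-2$. There are a geometrically nonsplit
extension $G/\Q$ of $E$ by the norm-one torus of $L/\Q$ and a point $P\in G(\Q)$
with the following properties. The group $\Z P$ is Zariski dense in $G$, the
largest integer dividing almost all $d_p(P)$ is $2$, and $\dd(nP)=\dd(P)$ for
all $n$ prime to some even squarefree integer.
\end{theorem}

\begin{proof}
Identify $E^\vee$ with $E$, and let $\sigma$ be the nontrivial automorphism of
$L$. Take $\beta=[\omega]$ with $\omega=(-1+\sqrt{-3})/2$. Then
$\delta=[\sqrt{-3}]$, $e_\delta=3$ and $\sigma(\delta)=-\delta$. The point
$Q_0=(3,5)$ has infinite order by the Nagell--Lutz theorem, since $25\nmid108$.
Put $q=\delta Q_0$, so that $\sigma(q)=-q$ and $\delta q=-3Q_0$.
Theorem~\ref{thm:main} applies over $L$ to $P=r(q)+\iota(-1)$, with
$N_{\delta,t}=2$.

The torsor $\cP$ and the map $\phi_{-1}$ are defined over $\Q$. The map
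$\phi_{-1}^2$ differs from the identity by a homomorphism from $E$ to $\Gm$, so
it is the identity. Thus $c=\phi_{-1}\circ\sigma$ is a semilinear involution of
the quasi-projective group $G_q$. It induces $\sigma$ on $E_L$ and
$z\mapsto\sigma(z)^{-1}$ on $\Gm$. Galois descent gives an extension $G/\Q$ of
$E$ by the norm-one torus with $G_L=G_q$. The sections $\sigma(r)$ and $-r$ both
satisfy \eqref{eq:ribet} for $-\delta$, so they are equal. Lemma~\ref{lem:hom}
with $m=-1$ yields
\[
 c(P)=\phi_{-1}\bigl(-(r(-q)+\iota(-1))\bigr)=r(q)+\iota(-1)=P .
\]
Hence $P\in G(\Q)$. Nonsplitting and density hold because they hold for $G_L$.

Apply Lemma~\ref{lem:model} to a finite-type model of $G$ and to its base change
to $L$. This shows that $d_p(P)=d_w(P)$ for almost all $p$ and all $w\mid p$. So
almost all $d_p(P)$ are even, and Proposition~\ref{prop:return} gives the last
assertion.

Finally, suppose that $M$ divides almost all $d_w(P)$. By Perucca's theorem,
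there is a place $w$, outside the set $S$ in the proof of
Theorem~\ref{thm:main}, at which $M\mid d_w(P)$ and $m=\ord(\overline q)$ is
prime to $M$. Then $m\overline P$ lies in $\Gm$, where $\phi_m$ is the $m$-th
power. Lemma~\ref{lem:hom} gives
$m^2\overline P=\phi_m(m\overline P)=\iota(\pm1)$. Thus $M\mid2m^2$, and so
$M\mid2$.
\end{proof}

\end{document}
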